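\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\M}{\mathscr{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{{}^*E}
\DeclareMathOperator{\soc}{soc}

\begin{document}
\title{A Direct Proof of the Structure Theorem for Graded $F$-modules Supported at the Origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic $p>0$, give $R=k[x_1,\dots,x_n]$ the standard grading, and write $\E$ for the graded injective hull of $k$. Yi Zhang proved that every graded $F$-module $\M$ supported at the origin is a direct sum of copies of $\E(n)$. We reprove this by writing down an isomorphism $\M\to\M_{-n}\otimes_k\E(n)$. One comparison of coefficients shows that the map is both injective and surjective. The field need not be perfect, and no finiteness condition is imposed on $\M$. We also prove the application to iterated local cohomology, including the finiteness of the number of copies.
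\end{abstract}
\maketitle

\section{Introduction}

We fix a field $k$, the standard graded ring $R=k[x_1,\dots,x_n]$ and its ideal $\m=(x_1,\dots,x_n)$. We denote by $\E$ the $^*$injective hull of $R/\m$.

Suppose that $k$ has characteristic $p>0$. Lyubeznik \cite[Theorem 1.4]{gL97}, extending work of Huneke and Sharp \cite{HS93}, showed that an $F$-module supported on $\m$ is injective. Y. Zhang \cite[Theorems 3.3 and 3.4]{yZ12} showed that a graded $F$-module supported on $\m$ is a direct sum of copies of $\E(n)$, and applied this to $H^{i_0}_\m H^{i_1}_{I_1}\cdots H^{i_s}_{I_s}(R)$ for homogeneous ideals $I_j$. As noted in \cite{MZ14}, the case $s=1$ of the application is also in W. Zhang's paper \cite[Page 615]{wZ11}.

The proof in \cite{yZ12} decomposes the module by means of a graded form of Lyubeznik's theorem and the classification of $^*$injective modules. It then determines the shifts by passing to the perfect closure of $k$ and applying the Frobenius duality of \cite{LZZ}. Ma and W. Zhang \cite[Sections 4 and 5]{MZ14} gave a second proof. They decompose the module by means of the structure theorem for $D$-modules supported on $\m$, and determine the shifts with higher Euler operators. Their method also handles local cohomology in characteristic $0$, which we do not treat.

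Both proofs rest on a prior structure theorem, so it is natural to ask: {\it Can one simply write the isomorphism down?} We do so in Theorem \ref{T:main}. The proof uses only the monomial basis of $R$ over $k[x_1^q,\dots,x_n^q]$, where $q$ is a power of $p$. It needs no injectivity theorem, duality theorem, differential operators or field extension. The application to local cohomology is Theorem \ref{T:lc}.

The ingredients have precedents. The behavior of socles under Frobenius, which is the subject of Lemma \ref{L:socle}, underlies the ungraded results of \cite{HS93} and \cite{gL97}, and the resulting formula for socle degrees appears for Artinian quotient rings in \cite{KV07}. Finding the socle degree $d$ from the divisibility of $d+n$ by all powers of $p$ is the idea of \cite[Theorem 3.2]{yZ12}. Our map is the usual map to a module of inverse polynomials, and Lemma \ref{L:koszul} is a graded form of a construction of Lyubeznik. What this note adds is the observation that the computation which gives the socle degree also gives explicit preimages under that map. This makes the prior structure theorem unnecessary.

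\section{Preliminaries}

From now on $k$ has characteristic $p>0$, and $q$ stands for $p^e$ with $e\geqslant0$. Gradings are by $\mathbb{Z}$, and $M(n)_d=M_{n+d}$. For $a\in\mathbb{N}^n$ we put $x^a=x_1^{a_1}\cdots x_n^{a_n}$ and $|a|=\sum_i a_i$. The $i$-th unit vector is $\varepsilon_i$.

The socle $\soc M=\{v\in M\mid \m v=0\}$ of a graded module $M$ is a graded submodule. We say that $M$ is supported on $\m$ if each of its elements is killed by a power of $\m$. For $M\neq0$ this is the same as having zero-dimensional support, because the minimal primes of a homogeneous ideal lie in $\m$.

We use the standard model of $\E$ as the graded $k$-dual of $R$ \cite[Section 3.6]{BH93}. Thus $\E(n)$ has a $k$-basis of symbols $x^{-a}$, $a\in\mathbb{N}^n$, dual to the monomials, with
$$\deg x^{-a}=-n-|a|,\qquad
x_i\cdot x^{-a}=\begin{cases}x^{-(a-\varepsilon_i)}&\text{if } a_i>0,\\ 0&\text{if } a_i=0.\end{cases}$$

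The Frobenius functor $F$ is extension of scalars along the map $R\to R$, $r\mapsto r^p$. Its iterate $F^e$ is extension of scalars along $r\mapsto r^q$. When $M$ is graded, so is $F^e(M)$, with $\deg(r\otimes z)=\deg r+q\deg z$.

\begin{definition}\cite[Definition 2.2]{yZ12}
A graded $F$-module is a graded $R$-module $\M$ together with a degree preserving $R$-linear isomorphism $\theta:\M\to F(\M)$.
\end{definition}

Composing $\theta,F(\theta),\dots,F^{e-1}(\theta)$ gives a degree preserving isomorphism $\M\cong F^e(\M)$ for every $e$. Theorem \ref{T:main} needs nothing further. The rest of this section is used only for the application to local cohomology.

\begin{example}\label{E:gen} (cf. \cite[Definition 1.9]{gL97})
Let $L$ be a graded $R$-module and let $\beta:L\to F(L)$ be a degree preserving $R$-linear map. Since $F$ commutes with direct limits,
$$\M=\varinjlim\bigl(L\xrightarrow{\beta}F(L)\xrightarrow{F(\beta)}F^2(L)\to\cdots\bigr)$$
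is a graded $F$-module. We say that $\beta$ generates $\M$. For instance, the isomorphism $R\to F(R)$, $r\mapsto r\otimes1$, generates $R$.
\end{example}

\begin{lemma}\label{L:koszul} (cf. \cite[Proposition 1.11]{gL97})
Suppose that $\beta:L\to F(L)$ generates $\M$, with $L$ finitely generated, and let $I$ be a homogeneous ideal. Then $H^i_I(\M)$, with its natural grading, is generated by a map $L'\to F(L')$ with $L'$ finitely generated and $IL'=0$.
\end{lemma}
\begin{proof}
Let $f_1,\dots,f_t$ be nonzero homogeneous generators of $I$. Their \v{C}ech complex is $K=\bigoplus_J R_{f_J}$, where $J\subseteq\{1,\dots,t\}$ and $f_J=\prod_{j\in J}f_j$. It is the increasing union of the subcomplexes $K_e=\bigoplus_J Rf_J^{-q}$, and $K_0$ is the Koszul complex on $f_1,\dots,f_t$. The rule $r\otimes g\mapsto rg^p$ identifies $F(K_e)$ with $K_{e+1}$, compatibly with degrees, differentials and inclusions.

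Put $C_e=K_e\otimes_R F^e(L)$, and let $\gamma_e:C_e\to C_{e+1}$ be the tensor product of the inclusion with $F^e(\beta)$. Then $\varinjlim C_e=K\otimes_R\M$, whose $i$-th cohomology is $H^i_I(\M)$. As $F$ commutes with tensor products, $C_e=F^e(C_0)$ and $\gamma_e=F^e(\gamma_0)$. Direct limits are exact, and so is $F$, because $R$ is free over its subring of $p$-th powers. Hence $H^i(\gamma_0):L'\to F(L')$ generates $H^i_I(\M)$, where $L'=H^i(C_0)$. Being a Koszul cohomology module of $L$ on $f_1,\dots,f_t$, the module $L'$ is finitely generated and killed by $I$.
\end{proof}

\section{The Main Result}

We begin with the comparison of coefficients.

\begin{lemma}\label{L:socle}
Let $\M$ be a graded $F$-module and let $v\in\soc\M$ be nonzero and homogeneous. For every $q=p^e$ there is a homogeneous $w\in\M$ such that
$$v=(x_1\cdots x_n)^{q-1}w,\qquad x_1^qw=\cdots=x_n^qw=0,\qquad q\mid\deg w.$$
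Consequently $\deg v=-n$.
\end{lemma}
\begin{proof}
The map $r\mapsto r^q$ takes values in the graded subring $S=k[x_1^q,\dots,x_n^q]$ of $R$. We may therefore identify $\M\cong F^e(\M)$ with $R\otimes_SN$, where $N=S\otimes_R\M$ is a graded $S$-module concentrated in degrees divisible by $q$. The monomials $x^a$ with all $a_i<q$ form a basis of $R$ over $S$, so
$$\M=\bigoplus_{0\leqslant a_1,\dots,a_n<q}x^a\otimes N.$$
Multiplication by $x_i$ carries distinct summands into distinct summands, since it raises $a_i$ by $1$ modulo $q$. It is injective on the summands with $a_i<q-1$. As $x_iv=0$ for all $i$, the element $v$ lies in the summand with $a=(q-1,\dots,q-1)$. Thus $v=(x_1\cdots x_n)^{q-1}\otimes u$ for a homogeneous $u\in N$. Moreover,
$$0=x_iv=\Bigl(\prod_{j\neq i}x_j^{q-1}\Bigr)\otimes x_i^qu$$
gives $x_i^qu=0$. So $w=1\otimes u$ has the three properties.

Finally, $\deg v+n=nq+\deg w$ is divisible by $q$. This holds for every $q$, so $\deg v+n=0$.
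\end{proof}

\begin{theorem}\label{T:main}
Let $\M$ be a graded $F$-module supported on $\m$. Define a $k$-linear map $\Phi:\M\to\M_{-n}\otimes_k\E(n)$ by
$$\Phi(z)=\sum_{|a|=-n-d}x^az\otimes x^{-a}\qquad(z\in\M_d),$$
where the target takes its grading and its $R$-action from the second factor. Then $\Phi$ is an isomorphism of graded $R$-modules. In particular, $\M$ is a direct sum of copies of $\E(n)$, indexed by a (possibly infinite) $k$-basis of $\M_{-n}$.
\end{theorem}
\begin{proof}
The map $\Phi$ preserves degrees, and the substitution $a=b+\varepsilon_i$ shows that $x_i\Phi(z)=\Phi(x_iz)$.

{\it $\Phi$ is injective.} Let $z\neq0$ be homogeneous. Since a power of $\m$ kills $z$, we can choose $a$ with $x^az\neq0$ and $|a|$ maximal. Then $x^az\in\soc\M$, so $x^az$ has degree $-n$ by Lemma \ref{L:socle}. It is therefore the coefficient of $x^{-a}$ in $\Phi(z)$, and $\Phi(z)\neq0$. Note that if $\deg z=-n$, then $a=0$. Hence $\M_{-n}=\soc\M$.

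{\it $\Phi$ is surjective.} Let $0\neq v\in\M_{-n}$ and $a\in\mathbb{N}^n$. Choose $q>|a|$, take $w$ as in Lemma \ref{L:socle}, and put
$$z=x_1^{q-1-a_1}\cdots x_n^{q-1-a_n}w.$$
Then $x^az=v$, so $\deg z=-n-|a|$. If $|b|=|a|$ and $b\neq a$, then $b_i>a_i$ for some $i$, so $x^bz$ is a multiple of $x_i^qw=0$. Thus $\Phi(z)=v\otimes x^{-a}$, and these elements span the target.
\end{proof}

\begin{theorem}\label{T:lc}
Let $I_1,\dots,I_s$ be homogeneous ideals of $R$ and put $T=H^{i_1}_{I_1}\circ\cdots\circ H^{i_s}_{I_s}$. There is an isomorphism of graded $R$-modules $H^{i_0}_\m(T(R))\cong\E(n)^c$ with $c$ finite.
\end{theorem}
\begin{proof}
Start with $R$ as in Example \ref{E:gen} and apply Lemma \ref{L:koszul} to $I_s,\dots,I_1,\m$ in turn. This shows that $\M=H^{i_0}_\m(T(R))$ is generated by a map $L\to F(L)$ with $\m L=0$ and $\ell=\dim_kL$ finite. In particular $\M$ is a graded $F$-module. It is supported on $\m$, so by Theorem \ref{T:main} it is a direct sum of $c=\dim_k\soc\M$ copies of $\E(n)$.

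Ignoring degrees, $F^e(L)\cong\bigl(R/(x_1^q,\dots,x_n^q)\bigr)^\ell$, which has an $\ell$-dimensional socle. The socle is the kernel of $z\mapsto(x_1z,\dots,x_nz)$, so it commutes with direct limits. Hence $\soc\M$ is a direct limit of $\ell$-dimensional vector spaces, and $c\leqslant\ell$.
\end{proof}

\end{document}
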